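\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=.9in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Slog}{\mathcal S_{\log}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Lin}{\operatorname{Lin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
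\newtheorem{example}[theorem]{\bf Example}
\numberwithin{equation}{section}

\title{\textbf{Long-time stabilization of flow patterns for Navier-Stokes equations with power-decaying forces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the three-dimensional periodic Navier-Stokes equations with a force that is analytic in space and is given, for large time, by a convergent series of negative powers of $t$ starting with $t^{-\gamma}$. All Leray-Hopf weak solutions are known to share one power expansion, which may diverge. We show that it is Borel summable and that its sum approximates every solution with an exponentially small error. When $\gamma>1$, and in particular when there is no force, we prove a finiteness theorem of Dulac's type for every Leray-Hopf weak solution. Any property of the flow that can be written with inequalities and real quantifiers is eventually true or eventually false. Any quantity so defined is eventually monotone. Stagnation sets, vortex regions and families of level surfaces eventually move by isotopies. No non-degeneracy is assumed. For every $\gamma\in(0,1]$ there is a flow for which all three conclusions fail.
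\end{abstract}

\section{Introduction}\label{intro}

A viscous, incompressible fluid that is stirred more and more weakly comes to rest. On the way, its vortices merge and split, and its stagnation points appear and disappear. For the Navier-Stokes equations (NSE), the rate of this decay is known very precisely through the asymptotic expansions introduced by Foias and Saut \cite{FS84,FS87}. This paper asks whether the expansions also control the shape of the flow. Do the changes of pattern stop after a finite time, or can they go on forever at smaller and smaller amplitudes?

We work on $\T^3=\R^3/(2\pi\Z)^3$ with unit viscosity. The velocity $u(x,t)$ and the pressure $P(x,t)$ satisfy
\begin{equation}\label{nse}
\partial_t u+(u\cdot\nabla)u-\Delta u=-\nabla P+f,\qquad \operatorname{div}u=0,
\end{equation}
where the force $f$ is divergence-free, and $u$, $P$, $f$ have zero averages.

When $f=0$, Foias and Saut \cite{FS87} proved that each solution has an expansion
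\begin{equation}\label{FS}
u(t)\sim\sum_{n=1}^\infty q_n(t)e^{-nt}
\end{equation}
with polynomials $q_n$. Hoang and Martinez obtained it in Gevrey spaces \cite{HM1} and for exponentially decaying forces \cite{HM2}. The associated normalization map and normal form are surveyed in \cite{FHS}, and the former was recently used to prove a Hartman-Grobman theorem \cite{LLS}. Sufficient conditions for the convergence of \eqref{FS} are given in \cite{FHOZ}.

Cao and Hoang \cite{CH1} treated forces with an expansion $f(t)\sim\sum\psi_nt^{-\gamma_n}$, where $0<\gamma_1<\gamma_2<\dots$ and $\gamma_n\to\infty$. They showed that all Leray-Hopf weak solutions satisfy
\begin{equation}\label{CH}
u(t)\sim\sum_{n=1}^\infty\xi_nt^{-\mu_n},
\end{equation}
with exponents and coefficients that depend only on $f$. For integer exponents, they proved that if the series for $f$ and $u$ converge, then $u$ differs from the sum of \eqref{CH} by an exponentially small term. They also showed that \eqref{CH} can diverge, even when $f=\psi/t$. More general scales of decaying functions are treated in \cite{CH2,Hoang}.

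An expansion ignores whatever is smaller than all of its terms. This does not matter for the size of a solution, but it does for its geometry. Whether two critical points collide, or two critical values cross, is decided by the sign of some nonlinear quantity. If the expansion of that quantity vanishes, the quantity may be zero, or it may behave like $e^{-\sqrt t}\sin t$ or $e^{-t^2}\sin t$. The same difficulty left a gap in Dulac's proof of the finiteness of limit cycles \cite{Dulac}, and led to the works of \'Ecalle \cite{Ecalle} and Ilyashenko \cite{Il}.

For the NSE, the closest result we know concerns one quantity in the unforced case. Foias, Hoang and Nicolaenko \cite{FHN} proved that the helicity of a regular solution either vanishes identically or is eventually non-zero.

\medskip
Our main result is the following; the precise statement is Theorem \ref{main}.

\medskip
\textit{Suppose that $f(t)=\sum\psi_nt^{-\gamma_n}$ for large $t$, the series converging absolutely in a space of analytic vector fields, and that $\gamma_1>1$. Let $u$ be any Leray-Hopf weak solution. Consider statements, numbers, sets and functions that are defined from the flow at time $t$ by inequalities and real quantifiers. Then each statement is eventually true or eventually false, each number is eventually monotone in $t$, and the sets and functions eventually keep their topological type.}
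\medskip

We point out the following features.
\begin{enumerate}[label=\rm(\alph*)]
\item The theorem applies to the zeros of the velocity and of the vorticity, to the usual vortex regions, and to the whole family of level surfaces of the pressure. For a planar flow, it says that the portraits of streamlines and of vorticity contours stop changing. To our knowledge, this is new even for $f=0$.

\item It holds for \textit{every} solution. The leading term of the expansion need not be structurally stable, and the pattern may be decided by terms beyond all orders of \eqref{CH}.

\item The condition $\gamma_1>1$ is sharp. For each $\gamma_1\in(0,1]$ there is a flow whose stagnation set changes its topology infinitely often (Theorem \ref{sharp}).
\end{enumerate}

The first step of the proof has its own interest, and holds for all $\gamma_1>0$. We show that \eqref{CH} is Borel summable, and that its sum is an exact complex solution which approximates all Leray-Hopf weak solutions exponentially well. So do its partial sums over $\mu_n\le ct$. Thus the exponential smallness of the remainder, found in \cite{CH1} for convergent expansions, does not depend on their convergence.

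Two limits of the main theorem should be noted. It gives no bound on the time of stabilization. Also, integral curves of three-dimensional fields, such as the vortex lines whose reconnection is studied in \cite{ELP}, are not defined by formulas of the above kind, and we claim nothing about them.

\medskip
The proof uses ideas from three sources. The first is Borel summation for differential equations \cite{Ecalle,Costin}, which was applied to the NSE for small time in \cite{CLT}. The second is the Phragm\'en-Lindel\"of argument on domains slightly smaller than a half-plane. It is due to Ilyashenko \cite{Il}, and a version of it is used in \cite{FHN}. The third is the proof by Denef and van den Dries \cite{DD} of Gabrielov's theorem on subanalytic sets \cite{Gab}, together with its non-archimedean version in \cite{CLR}.

In finite dimensions, related results on oscillation and tameness can be found in \cite{CMS,RSS,KRS}. Here the spectrum is infinite and resonant, neither the power series nor the exponential series is assumed to converge, and the conclusions concern functions of $x$. We handle this by constructing a class of functions with values in Banach spaces which contains all solutions, has no non-zero flat element, and is stable under analytic maps and under division by leading terms.

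\medskip
Section \ref{prelim} contains the functional setting and the facts on Borel sums that we need. In section \ref{sumsec} we sum the series \eqref{CH} and find the exponential terms that follow it. Section \ref{qasec} constructs the class just mentioned. The main theorem and the counterexample are proved in section \ref{patsec}.

\section{Preliminaries}\label{prelim}

A set of real numbers is called \textit{discrete} if it meets each half-line $(-\infty,\nu]$ in a finite set. The letters $E,E'$ denote Banach spaces, and $\Lin(E,E')$ is the space of bounded linear maps. Two functions of $t$ are identified if they agree for large $|t|$.

\subsection{Background for NSE}

Let $H$ be the space of divergence-free fields in $L^2(\T^3)^3$ with zero average. Let $A=-\Delta$ be the Stokes operator, and let $B(v,w)$ be the projection of $(v\cdot\nabla)w$ onto $H$. Then \eqref{nse} becomes
\begin{equation}\label{fnse}
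u'+Au+B(u,u)=f.
\end{equation}
The spectrum of $A$ lies in $\N$. We write $R_n$ for the projection onto the finite-dimensional, possibly trivial, kernel of $A-n$, and set $P_n=R_1+\dots+R_n$ and $P_0=0$.

The Gevrey space $G_{\alpha,\sigma}$ is the domain of $A^\alpha e^{\sigma A^{1/2}}$, with the norm $\|A^\alpha e^{\sigma A^{1/2}}v\|_{L^2}$. We fix $\sigma>0$ and put
\[
Z=G_{3/2,\sigma}\ \subset\ X=G_{1,\sigma}\ \subset\ Y=G_{1/2,\sigma}.
\]
In sections \ref{prelim} and \ref{sumsec} these spaces are complexified, and $B$ is extended bilinearly. By \cite[Lemma 2.1]{HM1}, which goes back to \cite{FT},
\begin{equation}\label{Best}
|B(v,w)|_Y\le C|v|_X|w|_X.
\end{equation}
From $\sqrt\lambda\le\sqrt{n+1}+\sqrt{\lambda-n-1}$ for $\lambda\ge n+1$, we have
\begin{equation}\label{semi}
\|e^{-zA}(I-P_n)\|_{\Lin(Y,X)}\le(\sqrt{n+1}+s^{-1/2})e^{-(n+1)s},\qquad s=\re z>0.
\end{equation}

The force is always assumed to satisfy the following two conditions.

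\medskip
\textbf{(A)} \textit{$f$ is real and belongs to $L^\infty_{\rm loc}([0,\infty),H)$.}

\medskip
\textbf{(B)} \textit{There are numbers $0<\gamma_1<\gamma_2<\dots$ tending to infinity, real fields $\psi_n\in Y$, and $T_0\ge1$ such that
\[
\sum_{n=1}^\infty|\psi_n|_YT_0^{-\gamma_n}<\infty\qquad\text{and}\qquad f(t)=\sum_{n=1}^\infty\psi_nt^{-\gamma_n}\quad\text{for }t\ge T_0 .
\]}

The $\psi_n$ may vanish. In particular, $f=0$ satisfies (B) with any $\gamma_1$.

Leray-Hopf weak solutions are understood as in \cite[Definition 2.1]{CH1}. All we need to know about them is the following case of \cite[Theorems 3.2 and 4.3]{CH1}.

\medskip
\textit{Every Leray-Hopf weak solution $u$ is regular for large $t$, its norm in $G_{5/4,\sigma}$ is $\cO(t^{-\gamma_1})$, and it has the expansion \eqref{CH} in that space.}
\medskip

The embedding $G_{5/4,\sigma}\subset X$ is compact. Hence, for large $t$, $u$ is continuous in $X$ and is a mild solution, that is, it satisfies the variation of constants formula. By \eqref{Best}, \eqref{semi} and Gronwall's inequality, a mild solution that is locally bounded in $X$ is determined by its initial value.

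\subsection{Borel sums}

In this subsection the Banach spaces are complex.

\begin{definition}\label{Bdef}
The class $\cB(E)$ consists of the $E$-valued functions $g$ with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item For some $\varepsilon\in(0,\pi/8]$, $g$ is holomorphic near the sector $\Sigma=\{p\ne0:|\arg p+\pi/4|\le\varepsilon\}$, and grows at most exponentially as $p\to\infty$ in $\Sigma$.
\item For small $p\in\Sigma$ and small $s>0$,
\[
g(p)=\sum_\mu g_\mu\frac{p^{\mu-1}}{\Gamma(\mu)},\qquad g^\sharp(s):=\sum_\mu\|g_\mu\|\frac{s^{\mu-1}}{\Gamma(\mu)}<\infty,
\]
where the exponents $\mu$ run over a discrete subset of $(0,\infty)$.
\end{enumerate}
\end{definition}

Given $\Sigma$, $r\in(0,1/2]$, $a\ge1$ and $\kappa>0$, let $[g]_\kappa$ be the least $M$ such that
\[
\|g(p)\|\le M\frac{|p|^{\kappa-1}}{\Gamma(\kappa)}e^{a|p|}\quad\text{on }\Sigma,\qquad g^\sharp(s)\le M\frac{s^{\kappa-1}}{\Gamma(\kappa)}\quad\text{on }(0,r].
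\]
For finitely many given functions $g$, we can and do choose $\Sigma$, $r$, $a$ so that $[g]_\kappa$ is finite whenever $\kappa$ does not exceed the exponents of $g$.

The Laplace transform
\[
\cL g(t)=\int_0^{e^{-i\pi/4}\infty}e^{-pt}g(p)\,dp
\]
is holomorphic for large $t$ in the sector $Q=\{-\pi/8<\arg t<5\pi/8\}$. It maps $p^{\mu-1}/\Gamma(\mu)$ to $t^{-\mu}$, and $-pg$ to $(\cL g)'$. Since $\cos(3\pi/8)>1/3$,
\begin{equation}\label{Lap}
\|\cL g(t)\|\le[g]_\kappa\,(|t|/3-a)^{-\kappa}\qquad\text{for }t\in Q,\ |t|>3a.
\end{equation}

For a bounded bilinear map $b$, write $b(g*h)(p)=\int_0^pb(g(s),h(p-s))\,ds$. Its Laplace transform is $b(\cL g,\cL h)$. Euler's beta integral shows that it belongs to $\cB$, with
\begin{equation}\label{conv}
[b(g*h)]_{\kappa+\kappa'}\le\|b\|\,[g]_\kappa[h]_{\kappa'} .
\end{equation}

We will sum series by the following rule, in which $\Sigma$, $r$, $a$ and $\delta>0$ do not depend on $k$:
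\begin{equation}\label{rule}
\text{if }[g_k]_{k\delta}\le M^k\text{ for all }k\ge1,\text{ then }\sum_k g_k\in\cB(E)\text{ and }\cL\sum_k g_k=\sum_k\cL g_k .
\end{equation}
Indeed, the exponents of $g_k$ are at least $k\delta$, so together they form a discrete set. The required bounds follow from the standard estimate $\sum_kM^ks^{k\delta-1}/\Gamma(k\delta)\le Cs^{\delta-1}e^{Cs}$ for the Mittag-Leffler function. By \eqref{Lap}, the series $\sum\cL g_k$ converges uniformly for large $t\in Q$.

\begin{definition}
The class $\cS(E)$ consists of the functions $\cL g+\sum_jc_jt^{\beta_j}$, where $g\in\cB(E)$, $c_j\in E$, $\beta_j\ge0$, and the sum is finite. The class $\Slog(E)$ consists of the polynomials in $\log t$ with coefficients in $\cS(E)$.
\end{definition}

\begin{lemma}\label{Slem}
\begin{enumerate}[label=\rm(\roman*)]
\item Each $F\in\cS(E)$ has an expansion with a discrete set of exponents: for every $\nu$, one has $F(t)-\sum_{\mu<\nu}F_\mu t^{-\mu}=\cO(|t|^{-\nu})$ in $Q$. If all $F_\mu$ vanish, then $F=0$. If $F(t)\to0$, then $F=\cL g$ with $g\in\cB(E)$.
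\item The classes $\cS$ are stable under sums, differentiation, multiplication by $t^\beta$ for $\beta\in\R$, and bounded multilinear maps.
\item If $F\in\cS(E)$ tends to $F^\infty$ and $\Phi$ is a holomorphic map from a neighborhood of $F^\infty$ to $E'$, then $\Phi\circ F\in\cS(E')$.
\item A series $\sum F_\mu t^{-\mu}$ with a discrete set of exponents that converges absolutely at some $t=T>0$ belongs to $\cS(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Remove from $g$ the terms with $\mu<\nu$, and apply \eqref{Lap} with $\kappa=\nu$. This gives the expansion. If it vanishes, then the finite sum is zero and $g=0$ near the origin, hence $g=0$ on $\Sigma$. If $F\to0$, the finite sum is zero.

(ii) Multiplication by a negative power is a convolution. To multiply $\cL g$ by $t$, first remove from $g$ the finitely many terms with $\mu\le1$. Then $t\cL g=\cL g'$, and $g'\in\cB(E)$ by Cauchy's estimates in a smaller sector. The remaining assertions follow from \eqref{conv} and $(\cL g)'=\cL(-pg)$.

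(iii) Write $F=F^\infty+\cL g$ and $\Phi(F^\infty+z)=\Phi(F^\infty)+\sum_{k\ge1}\Phi_k(z,\dots,z)$, where $\Phi_k$ is $k$-linear with norm at most $C^k$. Apply \eqref{conv} and \eqref{rule} to $g_k=\Phi_k(g*\dots*g)$.

(iv) We may assume that all $\mu\ge1$. Then $\Gamma(\mu)\ge\int_x^\infty y^{\mu-1}e^{-y}dy\ge x^{\mu-1}e^{-x}$ for $x>0$. Taking $x=T|p|$, we see that $\sum F_\mu p^{\mu-1}/\Gamma(\mu)$ is dominated by $Te^{T|p|}\sum\|F_\mu\|T^{-\mu}$. Thus it belongs to $\cB(E)$ and can be transformed term by term.
\end{proof}

\subsection{Decaying solutions of linearized NSE}

\begin{lemma}\label{dich}
Let $L(t)\in\Lin(X,Y)$ be continuous for large real $t$ and tend to zero. Let $n\ge0$ be an integer and $n<\rho<n+1$. Then the following holds for all sufficiently large $T$. For each $v\in(I-P_n)X$ and each $h\in C([T,\infty),Y)$ with $|h(t)|_Y=\cO(e^{-\rho t})$, the equation
\begin{equation}\label{lin}
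w'+Aw+L(t)w=h
\end{equation}
has exactly one mild solution $w\in C([T,\infty),X)$ with $(I-P_n)w(T)=v$ and $|w(t)|_X=\cO(e^{-\rho t})$.
\end{lemma}

\begin{proof}
Any such solution has $e^{tA}P_nw(t)\to0$. Hence the problem is equivalent to
\[
w(t)=e^{-(t-T)A}v+\int_T^te^{-(t-s)A}(I-P_n)(h-Lw)\,ds-\int_t^\infty e^{(s-t)A}P_n(h-Lw)\,ds
\]
in the space with norm $\sup_{t\ge T}e^{\rho t}|w(t)|_X$. By \eqref{semi} and $n<\rho<n+1$, both integral operators map the corresponding $Y$-valued space into this one, with bounds independent of $T$. The right-hand side is therefore a contraction when $T$ is large.
\end{proof}

\section{Summation of the asymptotic expansions}\label{sumsec}

\subsection{The power series}

\begin{theorem}\label{borel}
Assume {\rm(A)} and {\rm(B)}. The series
\begin{equation}\label{gser}
g(p)=\sum_{n=1}^\infty\xi_n\frac{p^{\mu_n-1}}{\Gamma(\mu_n)}
\end{equation}
converges absolutely in $Z$ for small $p$ and extends to an element of $\cB(Z)$. The function $\bar u=\cL g$ solves \eqref{fnse} for large $t\in Q$, and $|\bar u(t)|_Z=\cO(|t|^{-\gamma_1})$.

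Moreover, there is $c>0$ such that every Leray-Hopf weak solution satisfies, as $t\to\infty$,
\begin{align}
|u(t)-\bar u(t)|_X&=\cO(e^{-\rho t})\quad\text{for all }\rho<1,\label{close}\\
\Big|u(t)-\sum_{\mu_n\le ct}\xi_nt^{-\mu_n}\Big|_X&=\cO(2^{-ct}).\label{trunc}
\end{align}
\end{theorem}

\begin{proof}
(a) By Lemma \ref{Slem}, $f=\cL\hat f$ with $\hat f\in\cB(Y)$ and $[\hat f]_{\gamma_1}<\infty$. For real $\lambda$ and $p\in\Sigma$, we have
\begin{equation}\label{dist}
|\lambda-p|\ge\sin(\pi/8)\max\{|\lambda|,|p|\}.
\end{equation}
Hence $(A-p)^{-1}$ is bounded in $\Lin(Y,Z)$ on $\Sigma$. For $|p|\le1/2$ it equals $\sum_jp^jA^{-j-1}$, and each $A^{-j-1}$ has norm at most one. Thus multiplication by $(A-p)^{-1}$ maps $\cB(Y)$ to $\cB(Z)$, and increases $[\,\cdot\,]_\kappa$ at most by a factor independent of $\kappa$. Define
\[
g_1=(A-p)^{-1}\hat f,\qquad g_k=-(A-p)^{-1}\sum_{j=1}^{k-1}B(g_j*g_{k-j})\quad(k\ge2).
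\]
By \eqref{Best} and \eqref{conv}, the numbers $m_k=[g_k]_{k\gamma_1}$ satisfy $m_k\le C\sum_jm_jm_{k-j}$. Comparison with the Catalan numbers gives $m_k\le(4C)^{k-1}m_1^k$. By \eqref{rule}, $g=\sum g_k$ belongs to $\cB(Z)$, and its exponents are at least $\gamma_1$. Transforming the recursion and summing over $k$ shows that $\bar u=\cL g$ solves \eqref{fnse}.

(b) The difference $u-\bar u$ solves \eqref{lin} with $h=0$ and $L=B(u,\cdot)+B(\cdot,\bar u)$. Lemma \ref{dich} with $n=0$, and uniqueness for the initial value problem, give \eqref{close}. In particular $\bar u$ has the expansion \eqref{CH}, so the series of $g$ at the origin is \eqref{gser}.

(c) Take $r_1\le1/4$ with $g^\sharp(2r_1)<\infty$, and put $c=r_1/4$. For large $t$, let $\tilde g$ be the part of \eqref{gser} with $\mu_n\le ct$. If $|p|\le r_1$, then $|g-\tilde g|_Z\le2^{1-ct}g^\sharp(2r_1)$. If $|p|\ge r_1$, then
\[
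|\tilde g(p)|_Z\le g^\sharp(r_1)(|p|/r_1)^{ct}\le Ce^{t|p|/4},
\]
and $g$ obeys the last bound as well. On the ray of integration, $|e^{-pt}|=e^{-t|p|/\sqrt2}$. Therefore $|\cL(g-\tilde g)(t)|_Z\le C2^{-ct}+Ce^{-ct}$. Together with \eqref{close}, this proves \eqref{trunc}.
\end{proof}

\subsection{The exponential terms}

From now on, except in subsection \ref{sharpsec}, we assume $\gamma_1>1$. Put
\[
L(t)=B(\bar u(t),\cdot)+B(\cdot,\bar u(t)),\qquad\cD_nq=q'+(A-n)q+L(t)q .
\]
Then $L\in\cS(\Lin(X,Y))$ and $tL(t)\to0$. Hence $tL=\cL\Lambda$ for some $\Lambda\in\cB(\Lin(X,Y))$.

\begin{lemma}\label{solve}
Let $n\ge1$.
\begin{enumerate}[label=\rm(\roman*)]
\item For each $h\in\Slog(Y)$, there is $q\in\Slog(Z)$ with $\cD_nq=h$.
\item For each $\eta\in R_nH$, there is $q^\eta\in\cS(Z)$, depending linearly on $\eta$, with $\cD_nq^\eta=0$ and $q^\eta(t)\to\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
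\textit{Step 1.} Suppose that $h\in\cS(Y)$ and $th(t)\to0$, so that $th=\cL g$. We find a solution $q\in\cS(Z)$ that tends to zero. Set
\[
(\cR g)(p)=(A-n-p)^{-1}\int_0^pg(s)\,ds,\qquad\text{so that}\qquad(\partial_t+A-n)\cL\cR g=t^{-1}\cL g .
\]
By \eqref{dist}, the norm of $(A-n-p)^{-1}$ in $\Lin(Y,Z)$ is at most $C(1+|p|^{-1})$ on $\Sigma$. For $0<|p|\le1/2$,
\[
(A-n-p)^{-1}=-p^{-1}R_n+\sum_{j\ge0}p^j(A-n)^{-j-1}(I-R_n),
\]
and the coefficients have norms at most $n+1$. Thus $(\cR g)^\sharp(s)\le Cs^{-1}\int_0^sg^\sharp$.

Fix $\delta>0$ not exceeding the exponents of $g$ and $\Lambda$. For $\kappa\ge\delta$ and $a\ge1$,
\[
\int_0^\tau(s/\tau)^{\kappa-1}e^{-a(\tau-s)}ds\le\int_0^\tau(s/\tau)^{\delta-1}e^{-(\tau-s)}ds\le C_\delta\min\{\tau,1\}.
\]
These estimates show that $\cR$ maps $\cB(Y)$ to $\cB(Z)$ and increases $[\,\cdot\,]_\kappa$ at most by a factor independent of $\kappa\ge\delta$. Define $g_1=\cR g$ and $g_{k+1}=-\cR(\Lambda*g_k)$. By \eqref{conv}, $[g_k]_{k\delta}\le M^k$ for some $M$. By \eqref{rule}, $q=\cL\sum g_k$ is the desired solution.

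Applying this to $h=-L\eta$, for $\eta$ in a basis of $R_nH$, and putting $q^\eta=\eta+q$ proves (ii).

\textit{Step 2.} Suppose that $h=\sum_{j\le m}h_j\log^jt$, with each $h_j$ as in Step 1. Solve $\cD_nq=h_m$ with $q\to0$. Then
\[
\cD_n(q\log^mt)=h_m\log^mt+mt^{-1}q\log^{m-1}t,
\]
and $t^{-1}q$ is again as in Step 1. So (i) holds for such $h$, by induction on $m$.

\textit{Step 3.} A general $h$ is the sum of a function as in Step 2 and finitely many terms $v\,t^\beta\log^jt$, with $v\in Y$ and $\beta\ge-1$. For such a term, take
\[
q=(A-n)^{-1}(I-R_n)v\;t^\beta\log^jt+R_nv\int t^\beta\log^jt\,dt,
\]
where the primitive is $t^{\beta+1}$ times a polynomial in $\log t$. Then $\cD_nq-v\,t^\beta\log^jt$ belongs to $\Slog(Y)$, and contains only powers $t^{\beta'}$ with $\beta'\le\beta-\min\{1,\gamma_1-1\}$. After finitely many such corrections, we are in the case of Step 2.
\end{proof}

\begin{theorem}\label{trans}
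Assume {\rm(A)} and {\rm(B)} with $\gamma_1>1$. For each Leray-Hopf weak solution $u$, there are $q_n\in\Slog(Z)$, with $q_0=\bar u$, such that for every $N\ge0$
\begin{equation}\label{transeq}
\Big|u(t)-\sum_{n=0}^Nq_n(t)e^{-nt}\Big|_X=\cO(e^{-\rho t})\quad\text{as }t\to\infty,\text{ for all }\rho<N+1 .
\end{equation}
\end{theorem}

\begin{proof}
For $N=0$, this is \eqref{close}. For $n\ge1$, we construct $q_n$ as a solution of
\begin{equation}\label{qn}
\cD_nq_n=-\sum_{j=1}^{n-1}B(q_j,q_{n-j}).
\end{equation}
Suppose $q_0,\dots,q_{n-1}$ have been found. For the moment, let $q_n\in\Slog(Z)$ be any solution of \eqref{qn} given by Lemma \ref{solve}. Put $v=\sum_{j=1}^nq_je^{-jt}$ and $w=u-\bar u-v$. Then $|w|_X=\cO(e^{-\rho t})$ for all $\rho<n$, and $w$ solves \eqref{lin} with
\[
h=-B(v,w)-B(w,v)-B(w,w)-\sum_{\substack{1\le j,k\le n\\ j+k>n}}B(q_j,q_k)e^{-(j+k)t}.
\]
Hence $|h|_Y=\cO(e^{-\rho t})$ for all $\rho<n+1$.

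Fix $\rho\in(n,n+1)$. Take $T$ so large that all functions involved are defined on $[T,\infty)$, and that Lemma \ref{dich} applies with both rates $n-1/2$ and $\rho$. Let $\mathcal N_1\supset\mathcal N_2$ be the spaces of solutions of the homogeneous equation \eqref{lin} on $[T,\infty)$ that are $\cO(e^{-(n-1/2)t})$ and $\cO(e^{-\rho t})$, respectively.

By Lemma \ref{dich}, the map $d\mapsto(I-P_n)d(T)$ is a bijection from $\mathcal N_2$ onto $(I-P_n)X$, and its kernel in $\mathcal N_1$ has the dimension of $R_nH$. So $\mathcal N_1/\mathcal N_2$ has this dimension too. The solutions $q^\eta e^{-nt}$ lie in $\mathcal N_1$, and lie in $\mathcal N_2$ only for $\eta=0$. Therefore they span a complement of $\mathcal N_2$.

Lemma \ref{dich} also gives a solution $\tilde w=\cO(e^{-\rho t})$ of \eqref{lin} with the above $h$. Since $w-\tilde w\in\mathcal N_1$, there is $\eta$ with $w-q^\eta e^{-nt}=\cO(e^{-\rho t})$. This $\eta$ is the limit of $e^{nt}w(t)$, so it does not depend on $\rho$. Replacing $q_n$ by $q_n+q^\eta$ gives \eqref{transeq} for $N=n$.
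\end{proof}

\subsection{Complex time}

For $C\ge6$, let
\[
\Pi_C=\{t\in\C:\ \re t>0,\ \re(t-Ct^{3/4})>0\}.
\]
In polar coordinates, this is the region $|t|^{1/4}>C\cos(3\theta/4)/\cos\theta$, $|\theta|<\pi/2$. It is connected and symmetric about the real axis, and its points satisfy
\begin{equation}\label{Pi}
|t|>C^4,\qquad\re t\ge2|t|^{3/4}.
\end{equation}

\begin{lemma}\label{complex}
Each Leray-Hopf weak solution extends to a bounded holomorphic function from $\Pi_C$ to $X$, for some $C$.
\end{lemma}

\begin{proof}
For large real $\tau$, consider bounded holomorphic functions $U$ on the sector $\re z>\tau^{-1/2}|z|$, and the equation
\begin{equation}\label{cint}
U(z)=e^{-zA}u(\tau)+\int_0^ze^{-(z-s)A}\big[f(\tau+s)-B(U(s),U(s))\big]\,ds,
\end{equation}
where the integral is over the segment. By \eqref{semi}, the integral operator has norm at most $3\tau^{1/2}$ from bounded $Y$-valued to bounded $X$-valued functions. So the terms without $U$ are $\cO(\tau^{1/2-\gamma_1})$. On a ball with radius of that order, the right-hand side has Lipschitz constant $\cO(\tau^{1-\gamma_1})$. Thus \eqref{cint} has a solution with $|U|_X\le1$. By uniqueness, $U(z)=u(\tau+z)$ for $z>0$.

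The extensions obtained from different $\tau$ agree, because their domains are convex and share a real half-line. If $t\in\Pi_C$ and $\tau=\frac12\re t$, then \eqref{Pi} gives $\tau^{3/2}>|t|\ge|t-\tau|$. Hence $t-\tau$ lies in the above sector, and the lemma follows by taking $C$ large.
\end{proof}

\section{Quasi-analyticity of the expansions}\label{qasec}

In section \ref{patsec} we will repeatedly divide a function by its leading term and then apply an analytic map. This produces analytic functions of quantities such as $1/\log t$ and $t^{-1}\log t$, so the class $\Slog$ must be enlarged. We do so by treating $\log t$ as an independent variable.

\subsection{The coefficients}

\begin{definition}\label{Cdef}
Let $E$ be complex. A function $q$, defined for large $t\in Q$, belongs to $\cC(E)$ if $q(t)=\tilde q(t,\log t)$, where, for some $C\ge2$, the function $\tilde q$ is holomorphic on
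\[
\{(t,\ell)\in Q\times\C:\ |\ell|>C,\ |t|>|\ell|^C\}
\]
and has the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item For each $\ell$ with $|\ell|>C$, the function $\tilde q(\cdot,\ell)$ belongs to $\cS(E)$.
\item There are holomorphic, polynomially bounded functions $a_\mu$ on $\{|\ell|>C\}$, indexed by a discrete set, such that for every $\nu\in\R$ and some $C_\nu\ge C$,
\[
\Big\|\tilde q(t,\ell)-\sum_{\mu<\nu}a_\mu(\ell)t^{-\mu}\Big\|\le|\ell|^{C_\nu}|t|^{-\nu}\qquad\text{if }|\ell|>C,\ t\in Q,\ |t|>|\ell|^{C_\nu}.
\]
\end{enumerate}
\end{definition}

By Lemma \ref{Slem}, $\Slog(E)\subset\cC(E)$, and the classes $\cC$ are stable under sums, bounded multilinear maps, and multiplication by $t^\beta\log^kt$ with $\beta\in\R$, $k\in\Z$.

\begin{lemma}\label{Clem}
Let $q\in\cC(E)$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $q\ne0$, there are $\beta\in\R$, $k\in\Z$ and $c\in E\setminus\{0\}$ such that $q(t)=t^\beta(\log t)^k(c+o(1))$ as $t\to\infty$ in $Q$.
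\item If $q(t)\to q^\infty$ along the real axis, and $\Phi$ is a holomorphic map from a neighborhood of $q^\infty$ to $E'$, then $\Phi\circ q\in\cC(E')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose all $a_\mu$ vanish. For each $\ell$, Lemma \ref{Slem}(i) shows that $\tilde q(t,\ell)=0$ for large $t$. By analytic continuation in $t$, this holds for all $t\in Q$ with $|t|>|\ell|^C$. Hence $q=0$. Otherwise, let $a_\mu$ be the first non-zero coefficient. It is meromorphic at infinity, so $a_\mu(\ell)=\ell^k(c+o(1))$ with $c\ne0$. Putting $\ell=\log t$ in (b) gives the claim with $\beta=-\mu$.

(ii) By the proof of (i), $a_\mu=0$ for $\mu<0$, and $a_0(\ell)\to q^\infty$ as $\ell\to\infty$. Also $\|\tilde q-a_0\|\le|\ell|^{C_\delta}|t|^{-\delta}$ for some $\delta>0$. After increasing $C$, both $a_0$ and $\tilde q$ take their values in an arbitrarily small ball around $q^\infty$. So $\Phi\circ\tilde q$ is defined and holomorphic.

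Property (a) for $\Phi\circ\tilde q$ follows from Lemma \ref{Slem}(iii). For (b), insert the expansion of $\tilde q$ into Taylor's formula for $\Phi$ at $a_0(\ell)$, taken to an order greater than $\nu/\delta$. The new exponents are finite sums of positive exponents of $\tilde q$, so they form a discrete set. The new coefficients are finite linear combinations of the functions $D^j\Phi(a_0)(a_{\mu_1},\dots,a_{\mu_j})$. All of these are holomorphic and polynomially bounded on the same set $\{|\ell|>C\}$.
\end{proof}

\subsection{Tame functions}

From here on, the Banach spaces are real, and $E_\C$ is the complexification of $E$. A \textit{monomial} is a function
\[
\mathfrak m(t)=e^{-nt}\,t^\beta(\log t)^k,\qquad n,k\in\Z,\quad\beta\in\R .
\]

\begin{definition}\label{Tdef}
A function $F:(T,\infty)\to E$ is \emph{tame}, written $F\in\cT(E)$, if the following hold.
\begin{enumerate}[label=\rm(\alph*)]
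\item For some $C$ and $M$, it extends to a holomorphic function $\Pi_C\to E_\C$ with $\|F(t)\|\le Me^{M\re t}$.
\item There are $n_0\in\Z$ and $q_n\in\cC(E_\C)$, for $n\ge n_0$, such that for every $N\ge0$
\[
r_N(t):=F(t)-\sum_{n_0\le n\le N}q_n(t)e^{-nt}=\cO(e^{-Nt})\quad\text{as }t\to\infty\text{ in }\R .
\]
\end{enumerate}
\end{definition}

The $q_n$ grow at most polynomially. Using this and \eqref{Pi}, one sees that tame functions are stable under sums, bounded multilinear maps and multiplication by monomials.

\begin{theorem}\label{Tthm}
Let $F\in\cT(E)$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $F\ne0$, there is a monomial $\mathfrak m$ such that $F/\mathfrak m$ tends to a non-zero element of $E$ as $t\to\infty$ in some $\Pi_C$.
\item If $F(t)\to F^\infty$ along the real axis, and $\Phi$ is a real-analytic map from a neighborhood of $F^\infty$ to $E'$, then $\Phi\circ F\in\cT(E')$.
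\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Step 1.} We extend the expansion to complex time. Take $C$ and $M$ as in Definition \ref{Tdef}, with $M>|n_0|$. Put
\[
\zeta(t)=t-2Ct^{3/4},\qquad\Psi_N(t)=r_N(t)e^{-Mt+N\zeta(t)} .
\]
Consider $\Psi_N$ on $\{t\in\Pi_{2C}:\im t>0,\ |t|>T_N\}$, with $T_N$ large. In this region $r_Ne^{-Mt}$ is bounded, by (a) and \eqref{Pi}. Thus $\Psi_N$ grows at most exponentially. It is bounded on the circular arc, on the part of the boundary where $\re\zeta=0$, and, by (b), on the real axis. The region lies in a quadrant, so $\Psi_N$ is bounded there by the Phragm\'en-Lindel\"of principle.

In $\Pi_{4C}$ we have $\re\zeta\ge\frac12\re t$. Hence $r_N=\cO(e^{(M-N/2)\re t})$ in the upper half of $\Pi_{4C}$. Using this with $2(N+M)$ or more terms in place of $N$, and estimating the additional terms directly, we get
\begin{equation}\label{cexp}
r_N(t)=\cO(e^{-N\re t})\quad\text{as }t\to\infty,\ t\in\Pi_{4C},\ \im t\ge0 .
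\end{equation}
Also $F(\bar t)=\overline{F(t)}$, because $F$ is real on the real axis.

\textit{Step 2.} Suppose all $q_n$ vanish. Then $\Psi_N=Fe^{-Mt+N\zeta}$ is holomorphic in $\Pi_C$. By Step 1 and symmetry, it is bounded in $\Pi_{2C}$. On the boundary of $\Pi_{2C}$, its norm is at most $M$. The maximum principle for bounded functions gives $\|\Psi_N\|\le M$ in $\Pi_{2C}$, for every $N$. Since $\re\zeta>0$ there, letting $N\to\infty$ yields $F=0$.

So if $F\ne0$, there is a first non-zero $q_n$. Lemma \ref{Clem}(i), \eqref{cexp} and \eqref{Pi} give (i) in the upper half of $\Pi_{4C}$. The limit is real, and the lower half follows by symmetry.

\textit{Step 3.} By \eqref{Pi}, a monomial that tends to zero on the real axis does so in $\Pi_C$. Applying (i) to $F-F^\infty$, we see that $F\to F^\infty$ in some $\Pi_C$. After increasing $C$, the function $\Phi\circ F$ is holomorphic and bounded in $\Pi_C$.

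By Lemma \ref{Clem}(i), $q_n=0$ for $n<0$. Thus $F-q_0=\cO(e^{-t/2})$ and $q_0\to F^\infty$. Insert the expansion of $F$ into Taylor's formula of order $2N$ for $\Phi$ at $q_0(t)$. This gives (b) for $\Phi\circ F$, with coefficients that are finite linear combinations of the functions $D^j\Phi(q_0)(q_{n_1},\dots,q_{n_j})$. They belong to $\cC$, by Lemma \ref{Clem}(ii) applied to $D^j\Phi$.
\end{proof}

Theorem \ref{trans} and Lemma \ref{complex} say exactly that solutions are tame. We obtain the following extension of the dichotomy of \cite{FHN} to all analytic observables and to forced flows.

\begin{corollary}\label{obs}
Assume {\rm(A)} and {\rm(B)} with $\gamma_1>1$. Every Leray-Hopf weak solution $u$ belongs to $\cT(X)$. If $\Phi$ is a real-analytic map from a neighborhood of $0\in X$ to a Banach space, then either $\Phi(u(t))=0$ for all large $t$, or $\Phi(u(t))/\mathfrak m(t)$ has a non-zero limit for some monomial $\mathfrak m$.
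\end{corollary}

\section{Properties of the flow patterns}\label{patsec}

\subsection{The stabilization theorem}

Fix a Leray-Hopf weak solution $u$. By Lemma \ref{complex}, it is analytic in $(x,t)$ for large $t$.

\begin{definition}\label{formula}
The \emph{flow quantities} form the smallest class of functions of $(x,t)$ that contains the components of $u$, the real constants, and $t$, $\cos x_j$, $\sin x_j$, and is stable under sums, products, derivatives in $x$ and $t$, averaging over $\T^3$, and $\Delta^{-1}$ on functions of zero average.

A \emph{flow formula} is a finite expression built from real variables, the symbols $+,\cdot,=,<$, the values of flow quantities at time $t$ and at points of $[-\pi,\pi]^3$, the connectives ``and'', ``or'', ``not'', and the quantifiers $\exists$, $\forall$ over real variables. The time $t$ is a parameter and is not quantified.
\end{definition}

For instance, the vorticity $\omega$, the pressure $P=-\Delta^{-1}\sum\partial_j\partial_k(u_ju_k)$, the energy and the helicity are flow quantities. The number $\max_x|\omega(x,t)|$, and the statement that $P(\cdot,t)$ has exactly seven local minima, are given by flow formulas. We identify $\T^3$ with a product of three circles in $\R^6$.

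\begin{theorem}\label{main}
Assume {\rm(A)} and {\rm(B)} with $\gamma_1>1$, and let $u$ be any Leray-Hopf weak solution.
\begin{enumerate}[label=\rm(\roman*)]
\item A flow formula without free variables is either true for all large $t$ or false for all large $t$.
\item If a flow formula defines a real number $c(t)$ for all large $t$, then $c$ is eventually of class $C^1$, and is eventually constant or strictly monotone.
\item Suppose flow formulas define, for all large $t$, a compact set $M_t\subset\R^m$, subsets $S^1_t,\dots,S^k_t$ of $M_t$, and a continuous function $\varphi_t:M_t\to\R$. Then there are a time $T$, homeomorphisms $h_t:M_T\to M_t$, and increasing homeomorphisms $\kappa_t:\R\to\R$, such that
\[
h_t(S^j_T)=S^j_t\quad(1\le j\le k),\qquad\varphi_t\circ h_t=\kappa_t\circ\varphi_T\qquad\text{for all }t\ge T .
\]
Both $h_t$ and $\kappa_t$ depend continuously on $t$ and are the identity at $t=T$.
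\end{enumerate}
\end{theorem}

\begin{example}
In (iii), take $M_t=\T^3$, the function $\varphi_t=P(\cdot,t)$, and the sets
\[
\{u=0\},\qquad\{\omega=0\},\qquad\{\Delta P>0\},\qquad\{|\omega|\ge\tfrac12\max|\omega|\}.
\]
The last two are common definitions of the vortex region. After a finite time, one isotopy of $\T^3$ carries along all these sets and all level surfaces of the pressure.

For a planar flow, take $M_t=\T^2$, and let $\varphi_t$ be the stream function or the scalar vorticity. Then the portrait of streamlines, respectively of vorticity contours, eventually moves by an isotopy. In particular, local extrema of the vorticity stop merging and splitting.
\end{example}

\subsection{Tame families of analytic functions}

A \textit{box} is a product of compact intervals, possibly reduced to a point. For a box $K\subset\R^m$, let $\cH_r(K,E)$ be the real Banach space of bounded holomorphic maps into $E_\C$, defined on the complex $r$-neighborhood of $K$ for the maximum norm, that send real points to $E$.

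A \textit{tame family on $K$} is an element $F=F(t,x)$ of $\cT(\cH_r(K,E))$, for some $r>0$. It is \textit{scalar} if $E=\R$. If it has a limit as $t\to\infty$, we denote the limit by $F^\infty$. Restrictions, products, and analytic changes of $x$ that do not depend on $t$ are bounded linear or bilinear operations, so they preserve tameness. All neighborhoods below are independent of $t$.

Write $x=(x',x_m)$. Recall that an analytic function is \textit{regular of order $d$ in $x_m$} at the origin if its restriction to the $x_m$-axis vanishes there to the exact order $d$. Finitely many non-zero germs become regular after a suitable linear change of variables.

\begin{lemma}\label{weier}
Let $a$ be a scalar tame family near $0\in\R^m$, with a limit $a^\infty$ that is regular of order $d$ in $x_m$.
\begin{enumerate}[label=\rm(\roman*)]
\item Each $E$-valued tame family $F$ near $0$ can be written, uniquely on a suitable polydisc, as
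\[
F=aU+\sum_{j<d}\varrho_j(t,x')x_m^j
\]
with tame $U$ and $\varrho_j$. If $F$ has a limit, so do $U$ and $\varrho_j$.
\item Near $0$ and for large $t$, either $a$ or $-a$ has the same sign as a monic polynomial in $x_m$ whose coefficients are tame families in $x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On bounded holomorphic functions on a small polydisc $D'\times D$, consider the operator $\mathcal W_a(U,\varrho)=aU+\sum_{j<d}\varrho_jx_m^j$. Choose $D$ so that $a^\infty(0,x_m)/x_m^d$ has no zero in its closure. If $a$ is replaced by $a^\infty(0,x_m)$, the operator is inverted by Taylor expansion in $x_m$, with a bound independent of $D'$ and $E$. Hence $\mathcal W_{a^\infty}$ is invertible when $D'$ is small.

The operator-valued function $t\mapsto\mathcal W_{a(t)}$ is tame and tends to $\mathcal W_{a^\infty}$. Inversion is an analytic map, so $\mathcal W_{a(t)}^{-1}$ is tame by Theorem \ref{Tthm}(ii), and it has a limit. It remains to apply it to $F$.

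(ii) Apply (i) to $F=x_m^d$, so that $aU=x_m^d-\sum\varrho_jx_m^j$. Letting $t\to\infty$ at $x'=0$ shows that $U^\infty(0)\ne0$. Thus $U$ has a fixed sign near $0$ for large $t$.
\end{proof}

Call $E$-valued tame families $W_1,\dots,W_k$ near $0$ a \textit{frame} if they have limits and the vectors $W^\infty_i(0)$ are linearly independent. The next lemma takes the place of the Noetherian property of convergent power series.

\begin{lemma}\label{frame}
Given finitely many $E$-valued tame families near $0\in\R^m$, there is a frame, possibly empty, such that near $0$ each of them is a linear combination of the frame with scalar tame coefficients.
\end{lemma}

\begin{proof}
(a) For fixed $m$, it suffices to treat one family, with $E$ arbitrary. Indeed, suppose $W_1,\dots,W_k$ is a frame for some of the families, and $F$ is the next one. Choose $\lambda_i\in E^*$ with $\lambda_i(W_j^\infty(0))=\delta_{ij}$. By Theorem \ref{Tthm}(ii), the matrix $(\lambda_i(W_j))$ has a tame inverse near $0$. So after subtracting a combination of the $W_j$, we may assume that $F$ takes its values in the complemented subspace $E'=\bigcap\ker\lambda_i$. A frame for $F$ in $E'$, joined to the $W_j$, is a frame.

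(b) We treat one family $F\ne0$ by induction on $m$. By Theorem \ref{Tthm}(i), after division by a monomial, $F$ has a non-zero limit. If $m=0$, then $F$ itself is a frame.

If $m\ge1$, choose $\lambda\in E^*$ so that $a=\lambda(F)$ has a non-zero limit. After a linear change of variables, $a^\infty$ is regular in $x_m$. Divide $F$ by $a$ as in Lemma \ref{weier}, and apply $\lambda$ to the result. Uniqueness of the division gives $\lambda(U)=1$ and $\lambda(\varrho_j)=0$. The $\varrho_j$ depend on $m-1$ variables, so they have a frame with values in $\ker\lambda$. Adding $U$ to it gives a frame for $F$.
\end{proof}

We say that a family of sets $S=(S_t)$ in $\R^m$ is \textit{semianalytic} if the sets $S_t$ lie in a fixed box, and every point has a neighborhood in which, for all large $t$, $S_t$ is given by a fixed Boolean combination of sign conditions on scalar tame families. A coordinate projection of such a family is \textit{subanalytic}. Subanalytic families are stable under finite unions, finite intersections, products and projections. The next lemma deals with complements, following the scheme of \cite{DD}.

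\begin{lemma}\label{elim}
Let $S$ be a semianalytic family in $\R^m\times\R^n$, and let $\pi$ be the projection onto $\R^m$.
\begin{enumerate}[label=\rm(\roman*)]
\item The complement of $\pi(S)$ in any box is subanalytic.
\item The number of connected components of the fiber $S_{t,x}=\{y:(x,y)\in S_t\}$ is bounded, independently of $x$ and of large $t$.
\item If $m=0$, then $S_t$ is empty for all large $t$, or non-empty for all large $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, for all $m$ at once. For $n=0$, parts (i) and (ii) are obvious. Part (iii) holds because an element of $\cT(\R)$ eventually has a constant sign, by Theorem \ref{Tthm}(i).

Let $n\ge1$. The three assertions pass to finite unions. By compactness, it therefore suffices to prove them for the part of $S$ in some closed box around any given point $(x_0,y_0)$, in any linear coordinates $y$.

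\textit{Step 1.} We reduce the proof to the following case.
\begin{quote}
$(*)$ Near each point $(x_0,y_0)$, the family $S$ is given by sign conditions on tame families in $x$ alone, and on tame families $F_j(t,x,y)$ with limits such that $F_j^\infty(x_0,\cdot)$ is a non-zero germ at $y_0$.
\end{quote}
If $m=0$, we only need to divide each non-zero defining family by its leading monomial.

Let $m\ge1$. We may assume that $S$ lies in a small box $K\times K'$ around $(x_0,y_0)$, and is given there by the signs of $F_1,\dots,F_l$. Regard the $F_j$ as families in $x$ with values in $E=\cH_r(K',\R)$. By Lemma \ref{frame}, after shrinking $K$,
\[
F_j(t,x,y)=\sum_{i=1}^kb_{ji}(t,x)W_i(t,x,y),
\]
where the functions $W_i^\infty(x,\cdot)$ are linearly independent for every $x\in K$.

Let $b_j=(b_{j1},\dots,b_{jk})$. Put $v_j(t,x)=b_j/\max_i|b_{ji}|$ if $b_j\ne0$, and $v_j(t,x)=0$ otherwise. Then $v_j$ takes its values in the compact set $J=\{0\}\cup\partial[-1,1]^k$, and the graph of $v=(v_1,\dots,v_l)$ over $K$ is a semianalytic family. Now treat $v$ as a new variable. Define $\tilde S\subset(K\times J^l)\times K'$ by the same sign conditions as $S$, with $F_j$ replaced by $\tilde F_j=\sum_iv_{ji}W_i$. Then
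\[
S_{t,x}=\tilde S_{t,(x,v(t,x))}\qquad\text{for }x\in K .
\]
So (ii) for $\tilde S$ impl(ies (ii) for $S$. The complement of $\pi(S)$ in $K$ is the projection of the part of the graph of $v$ over which the fiber of $\tilde S$ is empty. So (i) for $\tilde S$ implies (i) for $S$.

Finally, $\tilde S$ satisfies $(*)$, with $(x,v)$ in the role of $x$. At a point where $v_j\ne0$, the limit of $\tilde F_j$ is a non-zero element of $E$, and hence a non-zero germ at every point of $K'$. Near a point where $v_j=0$, we can replace $\tilde F_j$ by zero, because $0$ is isolated in $J$. The linear inequalities defining $K'$ are also of the required form.

\textit{Step 2.} Assume $(*)$. After a linear change of $y=(y',y_n)$, all $F_j^\infty$ are regular in $y_n$ at $(x_0,y_0)$. Apply Lemma \ref{weier}(ii). The part of $S$ in a small box is then given by $(x,y')$ lying in a box and by sign conditions on finitely many polynomials in $y_n$. Their coefficients form a tame family $c(t,x,y')$. We include among these polynomials the families in $x$ alone, and the two linear functions that bound $y_n$ in the box.

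By cylindrical decomposition \cite[Theorem 2.3.1]{BCR}, the space of coefficients is a finite union of semialgebraic sets $\Omega_i$ with the following property. Over $\Omega_i$, the $y_n$-axis is cut by finitely many continuous, strictly ordered functions of $c$ into graphs and bands, on each of which all the polynomials have constant signs.

Let $S^i$ be the set of $(x,y')$ in the box with $c(t,x,y')\in\Omega_i$. It is a semianalytic family in $\R^m\times\R^{n-1}$. The projection of our part of $S$ along $y_n$ is the union of a fixed collection of the $S^i$. So (i) and (iii) follow from the induction hypothesis. Over each connected component of $S^i_{t,x}$, the fiber of our part of $S$ consists of a bounded number of graphs and bands, each of which is connected. So (ii) follows too.
\end{proof}

Define a \textit{tame formula} in the same way as a flow formula, but with arbitrary scalar tame families on boxes in place of the flow quantities.

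\begin{corollary}\label{zeroone}
A tame formula without free variables is true for all large $t$ or false for all large $t$. If a tame formula has free variables $x\in\R^m$ and $y\in\R$, then the set of $y$ satisfying it is a union of at most $N$ points and intervals, with $N$ independent of $x$ and of large $t$.
\end{corollary}

\begin{proof}
By adding quantified variables, we may assume that the formula is built from polynomial sign conditions and relations $z=F(t,x)$, $x\in K$. Identify $\R$ with $(-1,1)$ through the homeomorphism $\iota(s)=s/(1-s^2)$, in each variable. Polynomial conditions become bounded semialgebraic sets. The relation $z=F(t,x)$ becomes $z=(1-z^2)F(t,\iota(x))$, with $x$ in the box $\iota^{-1}(K)$ and $|z|<1$. All of these are semianalytic families.

By Lemma \ref{elim}(i) and induction on the formula, every tame formula defines a subanalytic family. The two claims now follow from Lemma \ref{elim}(iii) and (ii), since a projection does not increase the number of connected components.
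\end{proof}

\subsection{Proof of the stabilization theorem}

\begin{lemma}\label{window}
For each flow quantity $\varphi$, the function $(x,s)\mapsto\varphi(x,t+s)$ is a tame family on $[-\pi,\pi]^3\times[1,3]$.
\end{lemma}

\begin{proof}
Let $D=\{s:0<|s|<4,\ |\arg s|<\pi/4\}$. Let $\mathcal X$ and $\mathcal Y$ be the spaces of bounded holomorphic functions on $D$, with values in $X_\C$ and $Y_\C$ respectively, that are real for real $s$. By \eqref{Best}, \eqref{semi} and the analytic implicit function theorem, the equation
\[
U(z)=e^{-zA}v+\int_0^ze^{-(z-s)A}\big[h(s)-B(U(s),U(s))\big]\,ds
\]
defines an analytic map $U=\Phi(v,h)\in\mathcal X$ near $0\in X\times\mathcal Y$. By uniqueness, $u(t+\cdot)=\Phi(u(t),f(t+\cdot))$ for large $t$.

Expand each factor $(1+s/t)^{-\gamma_n}$ in $f(t+s)$. This writes $f(t+\cdot)$ as a series in the powers $t^{-\gamma_n-j}$ with coefficients in $\mathcal Y$, which converges absolutely for $t\ge T_0+4$. By Lemma \ref{Slem}(iv), $t\mapsto f(t+\cdot)$ is tame. By Corollary \ref{obs} and Theorem \ref{Tthm}(ii), so is $t\mapsto u(t+\cdot)$.

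Since $\sigma>0$, the space $\mathcal X$ embeds continuously into the bounded holomorphic functions on a complex neighborhood of $\T^3\times[1,3]$. The operations in Definition \ref{formula} are bounded linear or bilinear maps between such spaces, provided the neighborhood is reduced. The other generators are obviously tame.
\end{proof}

An expansion of a real closed field is \textit{o-minimal} if every subset of the line that is definable with parameters is a finite union of points and intervals. The structure $\R_{\rm an}$, obtained by adding to the real field all analytic functions restricted to boxes, is o-minimal \cite{Gab,DD}. We use the following facts, valid in any o-minimal expansion of a real closed field. For the first two, see \cite[Chapters 6 and 7]{vdD}, and for the third, \cite[Theorem 4.5]{Coste}.
\begin{enumerate}[label=\rm(O\arabic*)]
\item A definable function of one variable is $C^1$ outside a finite set. A definable map $(s,z)\mapsto\rho(s,z)$, with $s$ in an interval, that is continuous in $z$ for each $s$ is jointly continuous outside finitely many values of $s$.
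\item A non-empty set definable without parameters contains a point definable without parameters.
\item Let $\varphi$ be a continuous definable function on a closed and bounded definable set $M$, and let $S^1,\dots,S^k$ be definable subsets of $M$. Then there is a definable homeomorphism $\rho$ from a finite simplicial complex onto $M$ such that $\varphi\circ\rho$ is affine on each simplex, and each $\rho^{-1}(S^j)$ is a union of open simplices.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{window}, a flow formula evaluated at time $t+s$ is a tame formula with the additional variable $s\in[1,3]$. So Corollary \ref{zeroone} applies to it, and we may also quantify over $s$. Taking $s=2$ proves (i).

(ii) The statement ``$s\mapsto c(t+s)$ is $C^1$ near $s=2$'' is a tame formula. On each compact interval of large times, $c$ is definable in $\R_{\rm an}$. By (O1), the statement is true for arbitrarily large $t$, and hence for all large $t$. The statements $c'(t+2)>0$ and $c'(t+2)<0$ are tame formulas too. So $c'$ eventually has a constant sign.

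(iii) By (i), the flow formulas without free variables that are true for large $t$ form a complete and consistent first-order theory. Let $\mathfrak R$ be a model of it. It is an expansion of a real closed field, and it is o-minimal by the second part of Corollary \ref{zeroone}. In $\mathfrak R$, the given formulas define a closed and bounded set $M$, subsets $S^j$, and a continuous function $\varphi$.

Apply (O3) in $\mathfrak R$. Subdivide the complex along the level sets through its vertices, so that $\varphi\circ\rho$ becomes a simplicial map into a subdivided interval. Then replace the complex by an isomorphic subcomplex $\mathcal K$ of a standard simplex. We obtain
\begin{equation}\label{tri}
\varphi\circ\rho=\chi\circ\varpi,\qquad\rho(\mathcal K^j)=S^j .
\end{equation}
Here $\varpi$ is affine on each simplex of $\mathcal K$ and has integer values at the vertices, $\chi$ is an increasing piecewise affine bijection of the line, and $\mathcal K^j$ is a union of open simplices. The objects $\mathcal K$, $\mathcal K^j$ and $\varpi$ are finite combinatorial data, so they also make sense over $\R$.

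The maps $\rho$ and $\chi$ are given by formulas with parameters. The parameters for which these formulas define a homeomorphism $\mathcal K\to M$ and an increasing homeomorphism of the line satisfying \eqref{tri} form a non-empty set, definable without parameters. By (O2), we may assume that $\rho$ and $\chi$ need no parameters. Their properties are then statements of the theory. Hence, for all large $t$, the same flow formulas define homeomorphisms $\rho_t:\mathcal K\to M_t$ and increasing homeomorphisms $\chi_t:\R\to\R$ with
\[
\varphi_t\circ\rho_t=\chi_t\circ\varpi,\qquad\rho_t(\mathcal K^j)=S_t^j .
\]

The statement ``$(s,z)\mapsto\rho_{t+s}(z)$ and $(s,y)\mapsto\chi_{t+s}(y)$ are continuous at all points with $s=2$'' is a tame formula. By (O1) in $\R_{\rm an}$, it is true for arbitrarily large $t$, and hence for all large $t$. For $T$ large, the maps $h_t=\rho_t\circ\rho_T^{-1}$ and $\kappa_t=\chi_t\circ\chi_T^{-1}$ have all the required properties.
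\end{proof}

\begin{remark}
Let $f=0$, and suppose $u$ is regular for all $t>0$, as is every planar flow. Then $u$ is analytic in $(x,t)$ for $t>0$ \cite{FT}. On a compact interval $[t_0,T]\subset(0,\infty)$, a family of sets given by a flow formula is definable in $\R_{\rm an}$. By Hardt's triviality theorem \cite[Chapter 9]{vdD}, its topological type changes only finitely often there. Together with Theorem \ref{main}, this shows that sets such as $\{u=0\}$ or $\{\Delta P>0\}$ undergo only \textit{finitely many} topological changes on the whole half-line $[t_0,\infty)$.
\end{remark}

\subsection{Forces that are not integrable in time}\label{sharpsec}

\begin{theorem}\label{sharp}
For each $\gamma\in(0,1]$, there are a force satisfying {\rm(A)} and {\rm(B)} with $\gamma_1=\gamma$, and a global smooth solution $u$, such that $u_3(0,t)$ changes sign infinitely often and the number of connected components of $\{x:u(x,t)=0\}$ is not eventually constant.
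\end{theorem}

\begin{proof}
Take the Taylor-Green field and the amplitude
\[
b=(-\sin x_1\cos x_2,\ \cos x_1\sin x_2,\ 0),\qquad a(t)=(t+T)^{-\gamma},
\]
with $T$ large. Then $Ab=2b$ and $B(b,b)=0$. The force $f=(a'+2a)b$ satisfies (A), and it satisfies (B) by the binomial series. Let $\theta(x_1,x_2,t)$ solve
\[
\partial_t\theta+a\,b\cdot\nabla\theta=\Delta\theta,\qquad\theta|_{t=0}=\cos x_1 .
\]
Then $u=ab+(0,0,\theta)$ is a global smooth solution of \eqref{fnse}.

The equation for $\theta$ is invariant under $(x_1,x_2)\mapsto(-x_1,-x_2)$ and $(x_1,x_2)\mapsto(\pi-x_1,\pi-x_2)$. So $\theta$ is even under the first map and odd under the second. By evenness,
\[
\theta=y_1\cos x_1+y_2\cos x_2+z,
\]
where $z$ contains only modes with $|k|^2\ge2$. Put $y=y_1+iy_2$ and $N=\|\Delta z\|_{L^2}$. The projections of $b\cdot\nabla\cos x_1$ and $b\cdot\nabla\cos x_2$ onto the first eigenspace are $\frac12\cos x_2$ and $-\frac12\cos x_1$. Using this and the energy estimate for $\Delta z$, we get
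\[
y'=-\Big(1+\frac{ia}2\Big)y+\cO(aN),\qquad N'\le-2N+Ca(N+|y|),
\]
where $N'$ is the upper right derivative and the constants are absolute.

The ratio $r=N/|y|$ satisfies $r(0)=0$ and $r'\le-r+Ca(1+r)^2$. If $T$ is large, it follows that $r<1$ and $y\ne0$ for all $t$, and then that $r\to0$. The argument $\phi$ of $y$ obeys $\phi'=-a\,(\frac12+\cO(r))$. Since $a$ is not integrable, $\phi\to-\infty$. Moreover, uniformly in $x$,
\[
\theta/|y|=\cos\phi\cos x_1+\sin\phi\cos x_2+o(1).
\]
In particular, $u_3(0,t)=\theta(0,t)$ changes sign infinitely often.

In the $(x_1,x_2)$-plane, $b$ vanishes exactly at the four points of $\{\pm\pi/2\}^2$ and the four points of $\{0,\pi\}^2$. By oddness, $\theta$ always vanishes at the first four. At large times with $\phi\in\pi\Z$, it vanishes at none of the other four, and $\{u=0\}$ consists of exactly four circles. At the times when $\theta(0,t)=0$, it consists of at least five.
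\end{proof}

\begin{remark}
The convergence in (B) cannot be replaced by the mere existence of an asymptotic expansion. With $b$ as above and $a(t)=e^{-\sqrt{1+t}}\sin t$, the field $u=ab$ solves \eqref{fnse} with $f=(a'+2a)b$. This force is smaller than every power of $t$, and yet $u$ reverses its direction infinitely often.
\end{remark}

\end{document}
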